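\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\Ep}{E_{\mathrm{pert}}}
\newcommand{\EB}{E_{\mathrm{Bog}}}
\newcommand{\lr}[1]{\langle #1\rangle}
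\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{Ground state energy of Bose gases with singular potentials\\ under the optimal stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study $N$ bosons on the three-dimensional unit torus with pair potential $N^{3\beta-1}v(N^\beta x)$, where $v$ is bounded and compactly supported but need not be small, radial or repulsive. We determine the ground state energy up to an error $O(N^{-1})$, including a term of order $(\ln N)/N$. For each $\beta\in(0,1)\setminus\{3/5\}$ we find exactly the potentials $v\ne0$ for which this expansion holds. They are the classically stable ones if $\beta<3/5$, and the classically stable ones with positive integral if $\beta>3/5$. For all other potentials the energy per particle tends to $-\infty$.
\end{abstract}

\section{Introduction and main results}

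Let $\Lambda=\R^3/\mathbb Z^3$. This paper concerns the lowest eigenvalue $E_N$ and the normalized ground state $\Psi_N$ of
\begin{equation}\label{H}
H_N=\sum_{j=1}^N-\Delta_j+\frac1N\sum_{i<j}w(x_i-x_j),\qquad w(x)=\ell^{-3}v(x/\ell),
\end{equation}
on the bosonic space $L^2_s(\Lambda^N)$. The case of main interest is $\ell=N^{-\beta}$ with $0<\beta<1$, but we treat $N$ and $\ell$ as independent parameters. The effective coupling constant is $\lambda=(N\ell)^{-1}$.

\begin{assumption}\label{ass}
The function $v:\R^3\to\R$ is measurable, bounded, even and compactly supported.
\end{assumption}

We call $v$ \emph{stable} if
\begin{equation}\label{stable}
\iint v(x-y)\varrho(x)\varrho(y)\,dx\,dy\ge0\qquad\text{for all }0\le\varrho\in L^1(\R^3).
\end{equation}
This is the stability condition of classical statistical mechanics \cite{Ruelle}. It holds if $v\ge0$ or $\hat v\ge0$, and it implies $\hat v(0)=\int v\ge0$. For stable $v$ we put
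\[
\beta_v=1\quad\text{if }\hat v(0)>0,\qquad\qquad\beta_v=\tfrac35\quad\text{if }\hat v(0)=0 .
\]
For $p\in\Lambda^*=2\pi\mathbb Z^3$ let $w_p=\hat v(\ell p)$. If $\lambda$ is small, the scattering equation on the torus,
\begin{equation}\label{scat}
\eta_0=0,\qquad \eta_p=-\frac{g_p}{2p^2}\quad(p\neq0),\qquad g_p=w_p+\frac1N\sum_q w_{p-q}\eta_q ,
\end{equation}
has a unique summable solution $\eta$ (Lemma \ref{lem:coef}). The box scattering length \cite{HST,BLPR} is $\fa=g_0/(8\pi)$, and we write $e_p=\sqrt{|p|^4+2p^2g_p}$.

\begin{theorem}\label{thm:energy}
Let $v$ satisfy Assumption \ref{ass} and be stable. There is a constant $C$, depending only on $v$, such that
\begin{equation}\label{main}
\big|E_N-4\pi(N-1)\fa-\EB-E_{\log}\big|\le\frac CN
\end{equation}
whenever $CN^{-\beta_v}\le\ell\le C^{-1}$. Here
\begin{equation}
\EB=\frac12\sum_{p\ne0}\Big(e_p-p^2-g_p+\frac{g_p^2}{2p^2}\Big),\qquad
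E_{\log}=-64\pi\Big(\frac{4\pi}3-\sqrt3\Big)\fa^4\,\frac{\ln(1/\ell)}N .
\end{equation}
In particular, \eqref{main} holds for $\ell=N^{-\beta}$, $0<\beta<\beta_v$, and large $N$.
\end{theorem}

Neither the stability condition nor the exponent $3/5$ can be improved.

\begin{theorem}\label{thm:collapse}
Let $v$ satisfy Assumption \ref{ass}. There is a constant $c>0$, depending only on $v$, such that the following holds for $N\ge c^{-1}$.
\begin{enumerate}[label=(\alph*)]
\item If $v$ is not stable and $\ell\le c$, then $E_N\le-cN\ell^{-3}$.
\item If $v\ne0$ is stable, $\hat v(0)=0$ and $\ell\le cN^{-3/5}$, then $E_N\le-c\ell^{-3}$.
\end{enumerate}
\end{theorem}

Thus, for $v\neq0$ and $\beta\in(0,1)\setminus\{3/5\}$, the expansion \eqref{main} holds if and only if $v$ is stable and $\beta<\beta_v$. Otherwise $E_N/N\to-\infty$.

For small repulsive potentials and $0<\beta<1$, the energy was found up to $o(1)$ by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS1}; see \cite{BBCS2} for $\beta=1$. Our starting point is the work of Bo{\ss}mann, Leopold, Petrat and Rademacher \cite{BLPR}. They treat the next correction, of order $N^{\beta-1}$, with an error $O(N^{3(\beta-1)/2})$. They assume that $1/2<\beta<1$ and that $v$ is small and radial with $v\geq 0$ and $\hat v\ge0$. The logarithmic term was predicted by Wu \cite{Wu}. For $\beta=1$ and radial $v\ge0$ it was proved by Caraci, Olgiati, Saint Aubin and Schlein \cite{COSS}, with an error $O(\sqrt{\ln N}/N)$, which they remark can be reduced to $O(1/N)$. Related upper bounds are in \cite{Brooks,BOSS}.

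For potentials that are only stable, the earlier results known to us with $\beta>0$ concern the leading order of the energy of trapped gases \cite{LNR,Triay,NR}, and reach at most $\beta<\frac13+\frac1{42}$. Triay \cite{Triay} conjectured an extension to all $\beta<1$, possibly under further assumptions on the potential. Theorems \ref{thm:energy} and \ref{thm:collapse} show which further assumption is needed for the model \eqref{H}. In the thermodynamic limit, the leading order for potentials with a small negative part was obtained in \cite{Lee,Yin}.

The hypothesis of Theorem \ref{thm:energy} also suffices to describe the ground state, and to justify perturbation theory to every order. The latter was done for $\beta=0$ in \cite{BPS} and was conjectured for singular potentials in \cite{BLPR}.

\begin{theorem}\label{thm:state}
In the setting of Theorem \ref{thm:energy}, let $U_N$, $\T$, $s_p$, $\cC$ be as in Section \ref{sec:method}. Then, for a suitable phase of $\Psi_N$,
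\begin{equation}\label{state}
\|U_N\Psi_N-\T\Omega\|\le CN^{-1/2},\qquad
\mathrm{Tr}\big|\gamma_N^{(1)}-|1\rangle\langle1|\big|=\frac2N\sum_{p\neq0}s_p^2+O(N^{-3/2}),
\end{equation}
where $\gamma^{(1)}_N$ is the normalized one-body density matrix of $\Psi_N$. The Rayleigh--Schr\"odinger coefficients $E^{(j)}$ defined in \eqref{RS} satisfy, for every $m\geq 1$,
\begin{equation}\label{allorders}
\Big|E_N-\frac{N-1}2\hat v(0)-\cC-\sum_{j=1}^mE^{(j)}\Big|\le C_m\lambda^{(m+1)/2}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item If $\hat v(0)=0$, the transition is located up to a constant factor in $\ell$. We do not determine this constant, so the case $\hat v(0)=0$, $\beta=3/5$ is not decided here.

\item If $\hat v(0)>0$, one may take $\ell=(\kappa N)^{-1}$ with $\kappa$ small and fixed. Hence Theorem \ref{thm:energy} includes the Gross--Pitaevskii regime for weak potentials that change sign.

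\item Replacing $(v,\ell)$ by $(R^3v(R\,\cdot),R\ell)$ leaves $H_N$, $\fa$ and $\EB$ unchanged, and shifts $E_{\log}$ by a multiple of $\fa^4/N$. So the error in \eqref{main} cannot in general be replaced by $o(1/N)$.

\item To compare with \cite{BLPR}, let $\mathcal E(t)$ be the sum $\EB$ with every $g_p$ replaced by $t$. Its summand is $t^3/(4|p|^4)+O(|p|^{-6})$. A Riemann sum approximation therefore turns \eqref{main}, for $\ell=N^{-\beta}$, into
\[
E_N=4\pi(N-1)\fa+\mathcal E(8\pi\fa)+\big(b+o(1)\big)N^{-\beta},\qquad b=\int\frac{\hat v(p)^3-\hat v(0)^3}{4|p|^4}\frac{dp}{(2\pi)^3}.
\]
The term of order $N^{\beta-1}$ is thus $\mathcal E'(\hat v(0))(8\pi\fa-\hat v(0))$, and the scattering length is reconstructed as anticipated in \cite{BLPR}. There are two differences from Theorem 1 of that preprint as printed. First, the term $bN^{-\beta}$ exceeds the error stated there if $\beta<3/5$. Second, we obtain $2\mathcal E'(\hat v(0))$ for its constant $C_{N,\beta}$. At weak coupling this is $\frac32\hat v(0)^2\sum_{p\ne0}|p|^{-4}$, whereas the printed expression has $\frac92$ in place of $\frac32$. Our proofs do not use that theorem.
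\end{enumerate}
\end{remark}

Proofs of Bogoliubov theory for singular potentials usually use $v\ge0$ twice: to prove condensation, and to bound error terms by the potential energy. We replace the first use by lower bounds that follow from \eqref{stable} at the cost of a small fraction of the kinetic energy. We avoid the second by bounding all error terms by the single operator $\bS$ in \eqref{S}, which involves only the kinetic energy and the number of excitations. As in \cite{BLPR}, we conjugate with an exact Bogoliubov transformation on the full excitation Fock space. Our trial state then has one three-particle component, whose kernel is modelled on the cubic phase of \cite{COSS}.

Section \ref{sec:method} derives Theorem \ref{thm:energy} from three propositions. Section \ref{sec:BT} contains basic estimates. The propositions are proved in Sections \ref{sec:G}--\ref{sec:log}, Theorem \ref{thm:state} in Section \ref{sec:state}, and Theorem \ref{thm:collapse} in Section \ref{sec:collapse}.

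\subsection*{Notation}
\begin{itemize}
\item Momenta run over $\Lambda^*$. We write $\lr p=(1+p^2)^{1/2}$ and $(w*y)_p=\sum_qw_{p-q}y_q$.
\item $\lr A_\xi=\lr{\xi,A\xi}$, and $\no{\cdots}$ denotes normal ordering.
\item Constants in $\ls$ and $O(\cdot)$ depend only on $v$, and on the order of a moment or an expansion where one is present.
\item By the rescaling in part (c) of the remark, we assume that $v$ is supported in the unit ball.
\end{itemize}

\section{Method}\label{sec:method}

Until Section \ref{sec:collapse}, $v$ is stable and $\ell$ and $\lambda$ are small.

\subsection{Excitation Hamiltonian}

Let $\cF$ be the bosonic Fock space over the orthogonal complement of the constants in $L^2(\Lambda)$, with vacuum $\Omega$ and number operator $\cN$. In sums of operators on $\cF$, terms containing $a_0$ or $a_0^*$ are omitted. Put $\rho_r=\sum_qa^*_{q+r}a_q$ and
\begin{gather*}
\K=\sum_pp^2a_p^*a_p,\qquad \V=\frac1{2N}\sum_{r}w_r\no{\rho_r\rho_{-r}},\\
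\K_1=\sum_pw_pa_p^*a_p,\qquad \K_2=\frac12\sum_pw_pa_p^*a_{-p}^*,\qquad \K_3=\frac1{\sqrt N}\sum_{r\ne0}w_ra^*_{-r}\rho_r .
\end{gather*}
Note that $\cN\le\K$. Identities and inequalities are meant as forms on the vectors $\xi$ for which $\lr{(\K+1)(\cN+1)^k}_\xi$ is finite for every $k$.

The unitary map $U_N:L^2_s(\Lambda^N)\to\cF^{\le N}$ of \cite{LNSS} removes the particles of momentum zero. It replaces $a_0^*a_0$ by $N-\cN$ and $a_p^*a_0$ by $a_p^*\sqrt{N-\cN}$. Hence $U_NH_NU_N^*-\frac{N-1}2w_0$ is the restriction to $\cF^{\le N}$ of
\begin{equation}\label{bH}
\bH=\K+\V-\frac{w_0}{2N}\cN(\cN-1)+\K_1(1+\theta_1)+\big(\K_2(1+\theta_2)+\K_3(1+\theta_3)+\hc\big),
\end{equation}
where
\[
1+\theta_1=(1-\cN/N)_+,\quad 1+\theta_2=\tfrac1N\sqrt{(N-\cN)_+(N-1-\cN)_+},\quad 1+\theta_3=\sqrt{(1-\cN/N)_+}.
\]
We regard $\bH$ as a form on all of $\cF$. It does not couple $\cF^{\le N}$ to its complement. We write $E=E_N-\frac{N-1}2w_0$ and $\chi=U_N\Psi_N$.

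\subsection{Lower bounds on the interaction}

On $L^2_s(\Lambda^n)$ let $K=\sum_{j=1}^n-\Delta_j$ and $W=\sum_{i\ne j}w(x_i-x_j)$.

\begin{prop}\label{prop:stab}
For every $\eps>0$ there is $C_\eps$ such that, if $C_\eps N^{-\beta_v}\le\ell\le C_\eps^{-1}$, then
\begin{align}
\frac W{2N}&\ge-\eps\Big(1+\frac nN\Big)(K+n)&&\text{for all }n,\label{S1}\\
\frac W{2N}&\ge\frac N2w_0-\eps(K+N)&&\text{for }n=N.\label{S2}
\end{align}
\end{prop}

The proof is in Section \ref{sec:stab}. Inequality \eqref{S2} gives condensation, and \eqref{S1} takes the place of $\V\ge0$.

\subsection{Regularized excitation Hamiltonian}

For $p\ne0$ let $\tau_p=-\frac14\ln(1+2g_p/p^2)$, and let $\tau_0=0$. Set $c_p=\cosh\tau_p$, $s_p=\sinh\tau_p$ and $\alpha_p=c_ps_p$. Then, for $p\neq0$,
\begin{equation}\label{cs}
c_p^2+s_p^2=\frac{p^2+g_p}{e_p},\qquad\alpha_p=-\frac{g_p}{2e_p}.
\end{equation}
The unitary $\T=\exp\big(\frac12\sum_p\tau_p(a_p^*a_{-p}^*-a_pa_{-p})\big)$ satisfies $\T^*a_p\T=c_pa_p+s_pa_{-p}^*$. We abbreviate
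\[
\mu=g_0-w_0,\qquad d_p=g_p-w_p+\mu,\qquad u_p=w_p(c_p+s_p),\qquad\tilde\rho_r=\T^*\rho_r\T ,
\]
and we measure errors by
\begin{equation}\label{S}
\bS=N^{-1}(\K+\ell^{-1})(\cN+1)\ \ge\ \lambda(\cN+1).
\end{equation}

\begin{prop}\label{prop:G}
Let $\cC=\lr\bH_{\T\Omega}$ and $\G=\T^*\bH\T-\cC$. Then
\begin{equation}\label{C}
\cC=\frac{N-1}2\mu+\EB-\sum_pd_ps_p^2+O(N^{-1}),
\end{equation}
and $\G=\G_0+\V+\G_1+\G_2+\cR$, where
\begin{gather*}
\G_0=\sum_pe_pa_p^*a_p,\qquad \G_1=Y+Y^*,\qquad Y=\frac1{\sqrt N}\sum_{r\ne0}u_ra_{-r}^*\tilde\rho_r,\\
\G_2=-\sum_pd_p\big((c_p^2+s_p^2)a_p^*a_p+\alpha_p(a_p^*a_{-p}^*+a_pa_{-p})\big).
\end{gather*}
These operators satisfy
\begin{gather}
|\lr{\xi,Y\zeta}|\ls\lr\K_\xi^{1/2}\lr\bS_\zeta^{1/2},\qquad\pm\G_2\ls\bS,\qquad\pm\cR\ls\bS,\label{Gb}\\
|\lr{\xi,\cR\Omega}|\ls N^{-1/2}\lr{\K+1}_\xi^{1/2}.\label{R1}
\end{gather}
If $\xi$ has only components with an odd number of particles, then also
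\begin{equation}\label{R2}
|\lr{\xi,\cR\Omega}|\ls N^{-1}\lr{\K+\ell^{-1}}_\xi^{1/2}.
\end{equation}
\end{prop}

The proof is in Section \ref{sec:G}.

\subsection{Approximate ground state}

\begin{prop}\label{prop:trial}
There is a three-particle vector $\Phi_3$ with $\|\Phi_3\|^2\ls N^{-1}$ and $\lr\K_{\Phi_3}\ls\lambda$ such that $\Phi=\Omega+\Phi_3$ and $\Ep=\lr\G_\Phi/\|\Phi\|^2$ satisfy
\begin{gather}
\Ep=\sum_pd_ps_p^2+E_{\log}+O(N^{-1})=O(\lambda),\label{Epert}\\
|\lr{\xi,(\G-\Ep)\Phi}|\ls N^{-1/2}\lr{\K+\bS}_\xi^{1/2}\qquad\text{for all }\xi\perp\Omega.\label{res}
\end{gather}
\end{prop}

The proof is in Sections \ref{sec:trial} and \ref{sec:log}.

\subsection{Proof of Theorem \ref{thm:energy}}\label{sec:proof}

Put $E_*=\cC+\Ep$. By \eqref{C}, \eqref{Epert} and $w_0+\mu=8\pi\fa$, we have to show that $|E-E_*|\ls N^{-1}$.

\paragraph{Upper bound.} We have $\lr{\bH-E_*}_{\T\Phi}=0$. On the sectors with more than $N$ particles, Lemma \ref{lem:basic} and $|E_*|\ls N$ give $\pm(\bH-E_*)\ls\K\cN\le N^{-2}\K\cN^3$. By Lemma \ref{lem:T}, these sectors contribute $O(N^{-2}\ell^{-1})=O(N^{-1})$ to the expectation and $O(N^{-1})$ to $\|\T\Phi\|^2$. Testing with the projection of $\T\Phi$ onto $\cF^{\le N}$ yields $E\le E_*+C/N$.

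\paragraph{Localization.} We localize in $\cN$, as in \cite{LNSS}. Let $\delta\in(0,\frac12)$, to be fixed below, and apply Proposition \ref{prop:stab} with $\eps=\delta/8$. By \eqref{S2},
\begin{equation}\label{apriori}
\bH\ge\tfrac12\K-\eps N\quad\text{on }\cF^{\le N}.
\end{equation}
Since $E\le\lr\bH_\Omega=0$, it follows that $\lr\K_\chi\le N$. Let $\vartheta_n=\min\{1,(2-2n/(\delta N))_+\}$, $\chi_1=\vartheta_\cN\chi$ and $\chi_2=\chi-\chi_1$. The eigenvalue equation and Lemma \ref{lem:basic} give
\begin{equation}\label{IMS}
\lr{\bH-E}_{\chi_1}=\lr{\bH-E}_{\chi_2}=-\frac12\sum_{n,m}(\vartheta_n-\vartheta_m)^2\lr{\chi^{(n)},\bH\chi^{(m)}}\ls\frac{\lr{\K+N}_\chi}{(\delta N)^2}\ls\frac1{\delta^2N}.
\end{equation}
The vector $\chi_2$ lives where $\K\ge\cN\ge4\eps N$. So \eqref{apriori} and \eqref{IMS} imply
\begin{equation}\label{chi2}
\tfrac12\delta N\|\chi_2\|^2\le\lr\K_{\chi_2}\ls\delta^{-2}N^{-1}.
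\end{equation}

\paragraph{Lower bound.} Write $\T^*\chi_1=z\Phi+\xi$ with $\xi\perp\Omega$ and $|z|\le1$. By Lemma \ref{lem:T},
\[
\lr{\K\cN}_\xi=\sum_pp^2\lr{\cN+1}_{a_p\xi}\ls\sum_pp^2\lr{\cN+1}_{\T a_p\xi},\qquad \T a_p\xi=(c_pa_p-s_pa^*_{-p})\chi_1-z\T a_p\Phi_3 .
\]
The sectors with $\cN\le\delta N+1$ contribute at most $(\delta N+2)\lr\K_\xi$ to the last sum. On the other sectors $\T a_p\xi=-z\T a_p\Phi_3$, so these contribute $O(\lr{\K}_{\Phi_3})=O(1)$. As $\xi\perp\Omega$, we obtain
\begin{equation}\label{Sxi}
\lr\bS_\xi\ls(\delta+\lambda)\lr\K_\xi+N^{-1}.
\end{equation}
By \eqref{S1}, $\V\ge-2\eps(\K+\bS)$, and $\G_0\ge\frac12\K$ by Lemma \ref{lem:coef}. Together with \eqref{Gb} and \eqref{Epert}, this gives $\G-\Ep\ge\frac14\K-C\bS$. Using $\lr{\G-\Ep}_\Phi=0$ and \eqref{res}, we find
\[
\lr{\bH-E_*}_{\chi_1}=\lr{\G-\Ep}_{z\Phi+\xi}\ge\tfrac18\lr\K_\xi-C\lr\bS_\xi-C/N .
\]
The constants here and in \eqref{Sxi} do not depend on $\delta$. Fix $\delta$ so small that, for small $\lambda$, the right side is at least $\frac1{16}\lr\K_\xi-C/N$. Then \eqref{IMS} gives
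\begin{equation}\label{lower}
(E-E_*)\|\chi_1\|^2\ge\tfrac1{16}\lr\K_\xi-C/N .
\end{equation}
Since $\|\chi_1\|\ge\frac12$ by \eqref{chi2}, the theorem follows.\qed

\section{Bogoliubov transformation}\label{sec:BT}

\subsection{Properties of the coefficients}

For $k\neq0$ put $L_k=\ln(1+(\ell|k|)^{-1})$.

\begin{lem}\label{lem:coef}
Equation \eqref{scat} has a unique summable solution. It is real and even, and $|g_p-w_p|\ls\lambda$. For $y\in\{w,g\}$ and all $q$,
\begin{gather}
|y_p|\ls1,\qquad|y_p-y_q|\ls\ell|p-q|,\qquad|y_p-y_0|\ls\ell^2p^2,\label{y1}\\
\sum_p\frac{|y_{p-q}|}{\lr p^2}\ls\ell^{-1},\qquad\sum_{p\ne0}\frac{|y_{p-q}|}{p^2(|p|+|k|)}\ls L_k.\label{y2}
\end{gather}
For $p\neq0$ we have $e_p\ge p^2/2$, $|e_p-p^2|\ls1$, and
\begin{equation}\label{y3}
|s_p|\ls|g_p|/p^2,\qquad|c_p-1|+|s_p-\eta_p|+|\alpha_p-\eta_p|\ls|p|^{-4}.
\end{equation}
\end{lem}

\begin{proof}
Let $y_p$ be the Fourier coefficients of a real even function that is $O(\ell^{-3})$ and is supported in $|x|\le\ell$. Then \eqref{y1} is immediate, and $\sum y_p^2\ls\ell^{-3}$. For \eqref{y2}, use $|y_{p-q}|\ls1$ when $|p|\le\ell^{-1}$ and the Cauchy--Schwarz inequality otherwise. (If $|k|>\ell^{-1}$, the second bound follows from the first.)

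This applies to $y=w$. Hence the map $\eta\mapsto((w*\eta)_p/(2Np^2))_{p\neq0}$ has norm $O(\lambda)$ on summable sequences, and a Neumann series solves \eqref{scat} with $\sum|\eta_p|\ls\ell^{-1}$. The $g_p$ are the Fourier coefficients of $w(x)(1+N^{-1}\sum_q\eta_qe^{iq\cdot x})=w(x)(1+O(\lambda))$, which proves the claims about $g$. Finally, $w_0\ge0$ gives $g_p\ge-C(\lambda+\ell^2)p^2$ for $p\ne0$. The remaining bounds follow by Taylor expansion in $g_p/p^2$.
\end{proof}

\subsection{Operator bounds}

\begin{lem}\label{lem:T}
For every $k\in\mathbb Z$,
\[
\T^*(\cN+1)^k\T\ls(\cN+1)^k,\qquad\T^*(\K+\ell^{-1})(\cN+1)^k\T\ls(\K+\ell^{-1})(\cN+1)^k .
\]
The same holds with $\T$ and $\T^*$ exchanged. In particular, $\T^*\bS\T\ls\bS$.
\end{lem}

\begin{proof}
The generator $B$ of $\T$ changes $\cN$ by $\pm2$, and $\sum\tau_p^2\ls1$. Hence $\pm[(\cN+1)^k,B]\ls(\cN+1)^k$. Gronwall's lemma gives the first bound for $k\ge0$, for both $\T$ and $\T^*$. Taking inverses gives it for $k<0$. It follows that
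\[
\lr{\K(\cN+1)^k}_{\T\xi}=\sum_pp^2\lr{(\cN+2)^k}_{\T(c_pa_p+s_pa_{-p}^*)\xi}\ls\Big\langle\Big(\K+\sum_pp^2s_p^2\Big)(\cN+1)^k\Big\rangle_\xi ,
\]
and $\sum p^2s_p^2\ls\ell^{-1}$ by Lemma \ref{lem:coef}.
\end{proof}

\begin{lem}\label{lem:basic}
We have $\pm\V\ls\lambda\K\cN$ and
\begin{equation}\label{rho}
\sum_r\frac{w_r^2}{\lr r^2}\big(\|\rho_r\zeta\|^2+\|\tilde\rho_r\zeta\|^2\big)\ls N\lr\bS_\zeta,\qquad|\lr{\xi,\K_3\zeta}|+|\lr{\xi,Y\zeta}|\ls\lr\K_\xi^{1/2}\lr\bS_\zeta^{1/2}.
\end{equation}
If $|y_p|\ls1$ and $\sum_{p\neq0} y_p^2/p^2\ls\ell^{-1}$, then
\begin{equation}\label{pair}
\Big|\sum_py_p\lr{\xi,a_p^*a_{-p}^*\zeta}\Big|\ls\lr\K_\xi^{1/2}\lr{\cN+\ell^{-1}}_\zeta^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Sobolev's inequality gives $\pm Z(x_i-x_j)\ls\|Z\|_{3/2}(1-\Delta_i)$ for real functions $Z$ on $\Lambda$. With $\|w\|_{3/2}\ls\ell^{-1}$, this bounds $\V$.

For an $n$-particle vector $\zeta$, the vector $\rho_r\zeta$ is an orthogonal projection of $\sum_je^{ir\cdot x_j}\zeta$. Therefore
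\[
\sum_r\frac{w_r^2}{\lr r^2}\|\rho_r\zeta\|^2\le\sum_{i,j=1}^n\lr{Z(x_i-x_j)}_\zeta,\qquad Z(x)=\sum_r\frac{w_r^2}{\lr r^2}e^{ir\cdot x}.
\]
Since $Z(0)\ls\ell^{-1}$ and $\|Z\|_2\ls1$, the right side is $O(n\lr{\K+\ell^{-1}}_\zeta)$. Lemma \ref{lem:T} transfers this bound to $\tilde\rho_r$. The bounds on $\K_3$ and $Y$ follow by Cauchy--Schwarz in $r$. Finally, the left side of \eqref{pair} is at most $\sum_p|y_p|\|a_p\xi\|(\|a_{-p}\zeta\|+\|\zeta\|)$, and Cauchy--Schwarz applies again.
\end{proof}

\section{Analysis of $\G$}\label{sec:G}

We prove Proposition \ref{prop:G}. With $\K_2'=\K_2-N\mu/2$, split $\bH=\bH'+\cR_e+\cR_o$, where
\begin{align*}
\bH'&=\K+\K_1+\K_2+\K_2^*-\mu(\cN+\tfrac12)+\K_3+\K_3^*+\V,\\
\cR_e&=\theta_0+\K_1\theta_1+(\K_2'\theta_2+\hc),\qquad\cR_o=\K_3\theta_3+\hc,\\
\theta_0&=\mu(N\theta_2+\cN+\tfrac12)-\frac{w_0}{2N}\cN(\cN-1).
\end{align*}

\subsection{Analysis of $\cR_e$ and $\cR_o$}

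Treating $\cN\le N/2$ and $\cN>N/2$ separately, one finds
\[
|\theta_0|\ls(\cN+1)^2/N,\qquad|\theta_j|\ls\min\{1,(\cN+1)/N\}\quad(j=1,2,3).
\]
Apply \eqref{rho} and \eqref{pair} between sectors of fixed particle number, with $|\theta_2|\ls(\cN+1)/N$ and $|\theta_3|\ls((\cN+1)/N)^{1/2}$. As $|\mu|\ls\lambda$, this gives
\begin{equation}\label{Reo}
\pm\cR_e\ls\bS,\qquad\pm\cR_o\ls\bS.
\end{equation}
Using $|\theta_3|\ls(\cN+1)/N$ instead gives
\[
|\lr{\xi,\cR_o\zeta}|\ls N^{-3/2}\lr{\K+\ell^{-1}}_\xi^{1/2}\lr{(\K+\ell^{-1})(\cN+1)^3}_\zeta^{1/2}.
\]
By Lemma \ref{lem:T}, all three bounds survive conjugation with $\T$. Taking $\zeta=\Omega$ and using $\ell^{-1}\le N$, we see that $\T^*\cR_o\T$ satisfies \eqref{R2} for all $\xi$, and hence also \eqref{R1}. Its vacuum expectation vanishes by parity.

For $\cR_e$, Lemma \ref{lem:T} gives $\|(\theta_0+\K_1\theta_1)\T\Omega\|\ls N^{-1}$. Since $N\mu=\sum w_p\eta_p$,
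\[
\T^*\K_2'\T=\frac12\sum_pw_p\big(c_p^2a_p^*a_{-p}^*+2\alpha_pa_p^*a_p+s_p^2a_pa_{-p}\big)+\frac12\sum_pw_p(\alpha_p-\eta_p).
\]
The adjoint of this operator maps $\Omega$ to a vector of norm $O(1)$ with at most two particles. So $\|\theta_2\K_2'^*\T\Omega\|\ls N^{-1}$, and therefore
\begin{equation}\label{Revac}
\lr{\cR_e}_{\T\Omega}=O(N^{-1}).
\end{equation}
Moreover, \eqref{pair} gives
\[
|\lr{\xi,\T^*\K_2'\theta_2\T\Omega}|\ls\ell^{-1/2}\lr{\K+1}_\xi^{1/2}\|(\cN+1)\T^*\theta_2\T\Omega\|\ls\ell^{-1/2}N^{-1}\lr{\K+1}_\xi^{1/2}.
\]
Thus $\T^*\cR_e\T$ satisfies \eqref{R1}. It satisfies \eqref{R2} by parity.

\subsection{Analysis of $\V$}

Call an even polynomial $X$ of degree at most four in the creation and annihilation operators \emph{negligible} if
\[
|\lr{\xi,X\zeta}|\ls N^{-1/2}\lr{\K\cN}_\xi^{1/2}\lr\bS_\zeta^{1/2}.
\]
In that case $\pm(X+X^*)\ls\bS$, $X^*\Omega=0$, and $X\Omega$ has at most four particles. So $X+X^*$ satisfies all the bounds claimed for $\cR$. By \eqref{pair}, \eqref{y2} and Minkowski's inequality, the operator
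\begin{equation}\label{negl}
\frac1N\sum_p\big(x_pa_p^*a_p+y_pa_p^*a_{-p}^*\big),\qquad|x_p|\ls1,\quad|y_p|\ls\sum_{q\ne0}\frac{|w_{p-q}|}{|q|^4},
\end{equation}
is negligible.

\begin{lem}\label{lem:V}
We have $\no{\T^*\V\T}=\V+X+X^*$ with $X$ negligible.
\end{lem}

\begin{proof}
Let $m(k,q)=c_kc_q+s_ks_q$. Then
\begin{equation}\label{rhot}
\no{\tilde\rho_r}=\sum_q\big(m(q+r,q)a^*_{q+r}a_q+c_{q+r}s_qa^*_{q+r}a^*_{-q}+s_{q+r}c_qa_{-q-r}a_q\big),
\end{equation}
which differs from $\tilde\rho_r$ by the constant $\delta_{r,0}\sum s_q^2$. Sort the terms according to which of the two momenta is smaller in modulus, dividing ties evenly. This gives $\no{\tilde\rho_r}=\rho_r+A_r^*+A_{-r}$ with
\[
A_r=\sum_{q:\,0<|q|\le|r-q|}\big(f_{q,r}a_q+f'_{q,r}a^*_{-q}\big)a_{r-q},\qquad|f_{q,r}|\ls|q|^{-2},\quad|f'_{q,r}|\ls|q|^{-4}.
\]
In this sum $\lr r\ls|r-q|$. By Cauchy--Schwarz in $q$,
\begin{equation}\label{A}
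\sum_r\lr r^2\|A_r\xi\|^2\ls\sum_{r,\,q\neq0}|r-q|^2\big(\|a_qa_{r-q}\xi\|^2+|q|^{-4}\|a_{r-q}\cN^{1/2}\xi\|^2\big)\ls\lr{\K\cN}_\xi .
\end{equation}
Put $D_r=\rho_{-r}+\no{\tilde\rho_{-r}}$. Factors commute under normal ordering and $w_r$ is even. Hence the stated identity holds with
\[
X=\frac1{2N}\sum_rw_r\no{A_r^*D_r}=\frac1{2N}\sum_rw_rA_r^*D_r-\frac1{2N}\sum_{r,q}w_rf'_{q,r}a^*_{r-q}[a_{-q},D_r].
\]
The first sum on the right is negligible by \eqref{A} and \eqref{rho}. The commutator in the second is a combination of $a_{r-q}$ and $a^*_{q-r}$ with bounded coefficients, so that sum has the form \eqref{negl}.
\end{proof}

By Wick's theorem,
\[
\T^*\V\T=\no{\T^*\V\T}+\no{\T^*\mathbb Q\T}+\frac1{2N}\sum_p\alpha_p(w*\alpha)_p+O(N^{-1}),
\]
where the last term is a number and
\[
\mathbb Q=\frac1{2N}\sum_p(w*\alpha)_p(a_p^*a_{-p}^*+\hc)+\frac1N\sum_p\Big(w_0\sum_qs_q^2+(w*s^2)_p\Big)a_p^*a_p .
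\]
Now $N^{-1}w*\alpha=g-w+N^{-1}w*(\alpha-\eta)$. By \eqref{y3}, we may therefore replace $\mathbb Q$ by $\frac12\sum(g_p-w_p)(a_p^*a_{-p}^*+\hc)$. This changes $\no{\T^*\mathbb Q\T}$ by an operator \eqref{negl} plus its adjoint, except that $y_p$ has an additional part of size $O(|p|^{-2})$. That part is also negligible, by \eqref{pair}.

\subsection{Conclusion}

The remaining quadratic terms of $\T^*\bH'\T$ are the normal ordered transform of
\[
\sum_p(p^2+g_p-d_p)a_p^*a_p+\frac12\sum_pg_p(a_p^*a_{-p}^*+\hc).
\]
By \eqref{cs} they equal $\G_0+\G_2$.

Since the zero mode is absent, $\rho_r$ commutes with $a_r$ and $a^*_{-r}$, and so does $\tilde\rho_r$. Thus $\K_3+\K_3^*=N^{-1/2}\sum w_r(a_{-r}^*+a_r)\rho_r$, and its transform is $\G_1$. The bound on $Y$ is in \eqref{rho}, and $\pm\G_2\ls\lambda(\cN+1)\le\bS$.

It remains to compute the constant. By \eqref{Revac},
\[
\cC=\sum_p(p^2+g_p-d_p)s_p^2-\frac\mu2+\sum_pw_p\alpha_p+\frac1{2N}\sum_p\alpha_p(w*\alpha)_p+O(N^{-1}).
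\]
Since $\sum|\alpha_p-\eta_p|\ls1$, the last two sums add up, within $O(N^{-1})$, to
\[
\sum_pg_p\alpha_p-\frac12\sum_p\eta_p(g_p-w_p)=\sum_{p\ne0}\Big(g_p\alpha_p+\frac{g_p^2}{4p^2}\Big)+\frac{N\mu}2 .
\]
Finally, $(p^2+g_p)s_p^2+g_p\alpha_p=\frac12(e_p-p^2-g_p)$ by \eqref{cs}. This proves \eqref{C}.\qed

\section{Estimates for the interaction}\label{sec:stab}

We prove Proposition \ref{prop:stab}. Apply \eqref{stable} to a periodic density cut off to a large cube, and divide by the volume. This shows that $\iint_{\Lambda^2}w(x-y)\varrho(x)\varrho(y)\ge0$ for bounded $\varrho\ge0$. The choices $\varrho=1$ and $\varrho=1+\cos(r\cdot x)$ give
\begin{equation}\label{postype}
w_0\ge0,\qquad w_r\ge-2w_0 .
\end{equation}
Now let $\varrho$ tend to $\sum t_i\delta_{x_i}$. If all $x_i-x_j$ with $i\ne j$ are Lebesgue points of $w$, we obtain
\begin{equation}\label{class}
\sum_{i\ne j}t_it_jw(x_i-x_j)\ge-\|v\|_\infty\ell^{-3}\sum_it_i^2\qquad\text{for all }t_1,\dots,t_n\ge0 .
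\end{equation}
In particular, the weights $t_i$ may depend on the configuration.

\subsection{The case $\hat v(0)>0$}

We use \eqref{class} only where the local density is high. Elsewhere we average the potential with the following lemma.

\begin{lem}\label{lem:poinc}
Let $U$ be a bounded real function on a cube $Q\subset\R^3$, with $\int U>0$. Then, with a universal constant $C$,
\[
\int_QU|\psi|^2\ge-C\,\frac{\|U\|_1\|U\|_{3/2}}{\int U}\int_Q|\nabla\psi|^2 .
\]
\end{lem}

\begin{proof}
Let $\psi_Q$ be the mean of $\psi$ and let $t=\int U/\|U\|_1\le1$. Then $\big||\psi|^2-|\psi_Q|^2\big|\le t|\psi_Q|^2+2t^{-1}|\psi-\psi_Q|^2$. Hence $\int U|\psi|^2\ge-2t^{-1}\|U\|_{3/2}\|\psi-\psi_Q\|_6^2$. Now use the scale invariant Sobolev--Poincar\'e inequality.
\end{proof}

Fix a small $\eps>0$ and an integer $m\ge1$. Divide $\Lambda$ into cubes $Q$ of side $h\in[\ell,2\ell)$, with $h$ a power of $\frac12$. Let $Q(x)$ be the cube containing $x$ and $n_Q$ the number of particles in $Q$. Let $h\,d(Q,Q')$ be the periodic distance between the centres of two cubes in the maximum norm. For $L\ge1$, to be chosen depending on $\eps$, define
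\begin{gather*}
\omega=\sum_{Q'}e^{-d(Q,Q')/L}\ls L^3,\qquad M=16\omega^3m/\eps,\\
\nu_Q=\sum_{Q'}e^{-d(Q,Q')/L}n_{Q'},\qquad t_Q=(1-M/\nu_Q)_+,\qquad f_Q=1-t_Q^2,\\
n_{\rm d}=\sum_{Q:\,\nu_Q>M}n_Q,\qquad \mathcal X=\sum_Qf_Qn_Q(n_Q-1).
\end{gather*}
We have $\min\{1,M/\nu_Q\}\le f_Q\le2M/\nu_Q$. The derivatives of $t_Q$ and $f_Q$ with respect to $\ln\nu_Q$ are bounded in modulus by $2f_Q$, and $\ln\nu_Q$ changes by at most $1/L$ between neighbouring cubes. Therefore
\begin{equation}\label{slow}
|t_Q-t_{Q'}|+|f_Q-f_{Q'}|\ls f_Q/L\qquad\text{if }d(Q,Q')\le1 .
\end{equation}

\paragraph{Step 1: Removing the dense region.} Write $t_i,f_i$ for the values at $Q(x_i)$. Multiply $w(x_i-x_j)$ by $1=t_it_j+\frac12(f_i+f_j)+\frac12(t_i-t_j)^2$. Then \eqref{class} and \eqref{slow} give, almost everywhere,
\begin{equation}\label{step1}
W\ge\sum_{i\ne j}f_i\,\tilde w(x_i-x_j)-C\ell^{-3}n_{\rm d},\qquad\tilde w=w-CL^{-2}|w| .
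\end{equation}

\paragraph{Step 2: Averaging.} Fix $i$ and all $x_j$ with $j\ne i$. Let $F(x)$ and $\nu(x)$ be the values of $f_i$ and $\nu_{Q(x_i)}$ when $x_i=x$. Thus $\nu(x)=1+\sum_{j\ne i}e^{-d(Q(x),Q(x_j))/L}$. Its logarithm again changes by at most $1/L$ between neighbouring cubes, so $F$ satisfies \eqref{slow}. For $j\ne i$ consider
\[
U_j(x)=\frac{F(x)}{F(x_j)}\Big(\tilde w(x-x_j)-(w_0-\eps)h^{-3}1_{Q(x_j)}(x)\Big).
\]
This function is supported in the cube $Q_j^*$ of side $3h$ concentric with $Q(x_j)$. It satisfies $\|U_j\|_1\ls1$, $\|U_j\|_{3/2}\ls\ell^{-1}$ and $\int U_j\ge\eps-C/L$. Fix $L$ so that $\int U_j\ge\eps/2$. Apply Lemma \ref{lem:poinc} in the variable $x_i$, multiply by $F(x_j)$, and sum over $j$ and $i$. Since $\sum_jF(x_j)1_{Q_j^*}(x)\ls F(x)\nu(x)\le2M$, we obtain the form inequality
\begin{equation}\label{step2}
\sum_{i\ne j}f_i\,\tilde w(x_i-x_j)\ge(w_0-\eps)h^{-3}\mathcal X-C_\eps m\ell^{-1}K .
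\end{equation}

\paragraph{Step 3: Counting the particles in the dense region.} We claim that
\begin{equation}\label{step3}
m\,n_{\rm d}\le\eps\mathcal X .
\end{equation}
Let $\mathcal A$ be the set of cubes with $n_Q>M/(2\omega)$, and let $n_{\mathcal A}=\sum_{Q\in\mathcal A}n_Q$. Let $\nu_Q'$ be the contribution of these cubes to $\nu_Q$. Then $\nu_Q\le M/2+\nu_Q'$ and $\sum_Q\nu_Q'=\omega n_{\mathcal A}$.

If $\nu_Q>M$, then $n_Q\le\nu_Q\le2\nu_Q'$. Hence $n_{\rm d}\le2\omega n_{\mathcal A}$.

If $Q\in\mathcal A$, then $\nu_Q\le\omega n_Q+\nu_Q'$, so $\sum_{\mathcal A}\nu_Q\le2\omega n_{\mathcal A}$. By Cauchy--Schwarz, $n_{\mathcal A}\le2\omega\sum_{\mathcal A}n_Q^2/\nu_Q$. On $\mathcal A$ we also have $n_Q\ge2$ and $f_Q\ge M/(2\omega\nu_Q)$, so $\sum_{\mathcal A}n_Q^2/\nu_Q\le4\omega\mathcal X/M$. Altogether $n_{\rm d}\le16\omega^3\mathcal X/M$, which is \eqref{step3}.

Put $\mathcal X_h=h^{-3}\sum_Qn_Q\min\{n_Q-1,m\}\geq0$. Since $f_Q=1$ when $\nu_Q\le M$, we have $h^3\mathcal X_h\le\mathcal X+mn_{\rm d}\le(1+\eps)\mathcal X$. Combining \eqref{step1}--\eqref{step3}, with $\eps$ small compared with $w_0$, gives
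\begin{equation}\label{Wh}
W\ge(w_0-C\eps)\mathcal X_h-C_\eps m\ell^{-1}K .
\end{equation}
With $m=1$ and a fixed $\eps$, this gives $W/N\ge-C\lambda K$ for all $n$. This proves \eqref{S1}.

\paragraph{Step 4: Larger cubes.} We finish with a cell argument in the spirit of \cite{LY}. Let $h'\in[h,1]$ be a power of $\frac12$. Fix $i$ and the other coordinates. In a cube $Q'$ of side $h'$ that contains $k$ of the other particles, select $\min\{k,m\}$ of them. For $x_i\in Q'$,
\[
\min\{n_{Q(x_i)}-1,m\}\ge\sum_{j\text{ selected}}1_{Q(x_j)}(x_i).
\]
Apply Lemma \ref{lem:poinc} on $Q'$ to $U=h^{-3}1_{Q(x_j)}-(1-\eps)h'^{-3}$, for each selected $j$. Summing over $j$, $Q'$ and $i$ gives
\begin{equation}\label{hh}
\mathcal X_h\ge(1-\eps)\mathcal X_{h'}-C_\eps m\ell^{-1}K .
\end{equation}
Now let $n=N\ge\eps^{-1}$. Take the smallest $h'\ge h$ with $\bar n:=Nh'^3\ge\eps^{-1}$, and let $m=\lceil2\bar n\rceil\ls\eps^{-1}+N\ell^3$. Every integer $k\ge0$ satisfies $k\min\{k-1,m\}\ge(2\bar n-1)k-\bar n^2$. Hence $\mathcal X_{h'}\ge N^2(1-1/\bar n)$. With \eqref{Wh} and \eqref{hh},
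\[
W/N\ge(w_0-C\eps)N-C_\eps(\lambda+\ell^2)K .
\]
As $\eps$ was arbitrary, \eqref{S2} follows.\qed

\subsection{The case $\hat v(0)=0$}

By \eqref{postype} and \eqref{y1}, $0\le w_r\ls\ell^2r^2$. Since the $w_r$ are non-negative, also $\sum w_r\le\|w\|_\infty\ls\ell^{-3}$. We show that, for every $\kappa\ge1$ and $n\geq1$,
\begin{equation}\label{25}
W\ge-C\big(\ell^{-3}\kappa^{-2}+\ell^2\kappa^3n\big)(K+n).
\end{equation}
With $\kappa=\max\{1,\ell^{-1}N^{-1/5}\}$ this gives
\[
W/N\ge-C(\ell^{-1}N^{-3/5}+\ell^2)(1+n/N)(K+n),
\]
which implies both \eqref{S1} and \eqref{S2}. The splitting of momenta below is in the spirit of the proof of the $N^{7/5}$ law for charged bosons \cite{CLY}.

In this subsection the zero mode is included in all operators. Call $k$ low if $|k|\le\kappa$, and high otherwise. For low $k$, let $\sigma(k,p)$ be $1$ if $|k|<|p|$ and $\frac12$ if $|k|=|p|$. In all other cases let $\sigma(k,p)=0$. Then
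\[
\sum_je^{ir\cdot x_j}=\rho_r^>+B_r+B_{-r}^*,\qquad\rho_r^>=\sum_{q,\,q+r\text{ high}}a^*_{q+r}a_q,\qquad B_r=\sum_k\sigma(k,k-r)a_k^*a_{k-r}.
\]
Consequently
\[
W=\sum_rw_r\Big(\no{\rho_r^{>*}\rho_r^>}+2(\rho_r^{>*}B_r+\hc)+2\no{B_r^*B_r}+(\no{B_{-r}B_r}+\hc)\Big).
\]
The second term needs no normal ordering, because $B_r$ creates only low momenta. We use
\[
\no{\rho_r^{>*}\rho_r^>}\ge\rho_r^{>*}\rho_r^>-\kappa^{-2}K,\qquad\rho_r^{>*}\rho_r^>+2(\rho_r^{>*}B_r+\hc)\ge-4B_r^*B_r .
\]
The term $\kappa^{-2}K$ produces the first term in \eqref{25}. It remains to bound the terms quadratic in $B$.

If $\sigma(k,k-r)\ne0$, then $|r|\le2|k-r|$. So, for $\Psi\in L^2_s(\Lambda^n)$,
\[
\sum_rw_r|\lr{\no{B_r^*B_r}}_\Psi|\ls\ell^2\sum_r\sum_{k,k'\text{ low}}|k-r||k'-r|\,\|a_ka_{k'-r}\Psi\|\|a_{k'}a_{k-r}\Psi\|\ls\ell^2\kappa^3n\lr K_\Psi .
\]
Likewise, $\sum_rw_r(B_r^*B_r-\no{B_r^*B_r})=\sum_{k,p}w_{k-p}\sigma(k,p)^2a_p^*a_p\ls\ell^2\kappa^3K$.

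For the pairing term, put $p'=k+k'-p$ and $b(k,k',p)=w_{k-p}\sigma(k,p)\sigma(k',p')$. Where $b\neq0$ we have $0<|k-p|\le2\min\{|p|,|p'|\}$, so that
\begin{equation}\label{bb}
b/|p|\le2w_{k-p}/|k-p|,\qquad b/|p|\ls\ell^2|p'| .
\end{equation}
Define $\Xi_{p,p'}=|p|^{-1}\sum_{k+k'=p+p'}b(k,k',p)a_ka_{k'}\Psi$ and $\Xi_p=\sum_{p'}a^*_{p'}\Xi_{p,p'}$ for $p\ne0$. Then
\[
\sum_rw_r\lr{\no{B_{-r}B_r}}_\Psi=\sum_{p\ne0}|p|\lr{\Xi_p,a_p\Psi},\qquad
\|\Xi_p\|^2=\sum_{p'}\|\Xi_{p,p'}\|^2+\sum_{p',p''}\lr{a_{p''}\Xi_{p,p'},a_{p'}\Xi_{p,p''}}.
\]
Cauchy--Schwarz in $k$, the bound $\sum_{k\text{ low}}\lr k^{-2}\ls\kappa$, and the first bound in \eqref{bb} give
\[
\sum_{p,p'}\|\Xi_{p,p'}\|^2\ls\kappa\sum_{r\ne0}\frac{w_r^2}{r^2}\sum_{k,k'}\lr k^2\|a_ka_{k'}\Psi\|^2\ls\kappa\ell^{-1}n\lr{K+n}_\Psi .
\]
By the second bound in \eqref{bb}, the other part of $\sum_p\|\Xi_p\|^2$ is at most a constant times
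\[
\ell^4\sum_p\sum_{k,k',j,j'\text{ low}}|p'||p''|\,\|a_{p''}a_ka_{k'}\Psi\|\|a_{p'}a_ja_{j'}\Psi\|\ls\ell^4\kappa^6n^2\lr K_\Psi ,
\]
where $p''=j+j'-p$. The pairing term is therefore $O\big(((\kappa n/\ell)^{1/2}+\ell^2\kappa^3n)\lr{K+n}_\Psi\big)$. Since $(\kappa n/\ell)^{1/2}$ is the geometric mean of the two terms in \eqref{25}, the proof is complete.\qed

\section{Perturbation theory}

\subsection{Proof of Proposition \ref{prop:trial}}\label{sec:trial}

\paragraph{Construction.} Let $\Gamma$ be the set of triples $(p,q,k)$ with $p+q+k=0$ and $k\ne0$. Let $\Gamma_+$ be the subset where also $p,q\ne0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of square summable functions on $\Gamma$, and $P^2=p^2+q^2+k^2$. In a sum over $p$ at fixed $k$, $q$ stands for $-p-k$. For $F$ symmetric in $p,q$, and for an even sequence $y$, put
\begin{gather*}
[F]=\frac1{2\sqrt N}\sum_{\Gamma_+}F(p,q,k)a_p^*a_q^*a_k^*\Omega,\qquad F_y(p,q,k)=(y_p+y_q)s_k,\\
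(VF)(p,q,k)=\frac1N\sum_{p'}w_{p-p'}F(p',-p'-k,k).
\end{gather*}
Then $\|[F]\|\ls N^{-1/2}\|F\|$ and $V$ is symmetric. The scattering equation says that
\begin{equation}\label{VF}
VF_\eta=F_g-F_w .
\end{equation}
Define $\Phi_3=-[F_g/P^2]=\frac13[\phi]$, where
\[
\phi=-\frac{(g_p+g_q)s_k+(g_q+g_k)s_p+(g_k+g_p)s_q}{P^2}\quad\text{on }\Gamma_+,\qquad\phi=0\quad\text{on }\Gamma\setminus\Gamma_+ .
\]
Since $\phi$ is fully symmetric,
\[
\lr{\Phi_3,[F]}=\frac{(\phi,F)}{2N},\qquad\V\Phi_3=[V\phi],\qquad a_pa_q\Phi_3=N^{-1/2}\phi(p,q,k)a_k^*\Omega .
\]
Lemma \ref{lem:coef} gives $\|\phi\|\ls1$ and $\|P\phi\|^2\ls\ell^{-1}$. These imply the stated bounds on $\Phi_3$, and also $\lr\bS_{\Phi_3}\ls N^{-1}$.

Let $\psi=\phi-F_\eta$. On $\Gamma\setminus\Gamma_+$ we have $\psi=-\eta_ks_k=O(|k|^{-4})$. On $\Gamma_+$,
\begin{equation}\label{psi}
\psi=s_k\Big[g_p\Big(\frac1{2p^2}-\frac1{P^2}\Big)+g_q\Big(\frac1{2q^2}-\frac1{P^2}\Big)\Big]-\frac{(g_q+g_k)s_p+(g_p+g_k)s_q}{P^2}.
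\end{equation}
From $P^2-2p^2=2k\cdot(k+p)$ we get
\begin{equation}\label{diff}
\Big|\frac1{2p^2}-\frac1{P^2}\Big|\ls\frac{|k|}{p^2(|p|+|k|)},\qquad|\psi|\ls\frac{|g_p|}{|k|p^2(|p|+|k|)}+\frac{|g_q|}{|k|q^2(|q|+|k|)}.
\end{equation}
So \eqref{y2} gives
\begin{equation}\label{Sigma}
\Sigma_k:=\sum_p|\psi(p,q,k)|\ls\frac{L_k}{|k|},\qquad\sum_{k\ne0}\Sigma_k^2\ls\ell^{-1}.
\end{equation}

\paragraph{Energy.} By \eqref{rhot}, $\G_1\Omega=[(u_pc_q+u_qc_p)s_k]$. Moreover $u_pc_q=w_p+O(|p|^{-2}+|q|^{-2})$ and $|e_p-p^2|\ls1$. With \eqref{VF} this gives
\begin{equation}\label{three}
\|\G_1\Omega-[F_w]\|+\|(\G_0-\K)\Phi_3\|\ls N^{-1/2},\qquad(\K+\V)\Phi_3+[F_w]=[V\psi].
\end{equation}
We have $\lr\G_\Omega=0$. By \eqref{Gb} and \eqref{R2}, both $\lr{\G_2+\cR}_{\Phi_3}$ and $\lr{\Phi_3,\cR\Omega}$ are $O(N^{-1})$. Hence, by \eqref{three} and \eqref{VF},
\[
2N\lr\G_\Phi=(\phi,F_w)+(\phi,V\psi)+O(1)=(F_\eta,F_w)+(F_g,\psi)+(\psi,V\psi)+O(1).
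\]
By \eqref{Sigma}, $|(\psi,V\psi)|\ls N^{-1}\sum\Sigma_k^2\ls1$. By \eqref{scat},
\begin{equation}\label{dk}
\frac1N\sum_pw_p(\eta_p+\eta_q)=d_k ,
\end{equation}
so $(F_\eta,F_w)=2N\sum d_ks_k^2$. In Section \ref{sec:log} we show that
\begin{equation}\label{Wu}
(F_g,\psi)=2NE_{\log}+O(1).
\end{equation}
Since $\|\Phi\|^2=1+O(N^{-1})$, this proves \eqref{Epert}.

\paragraph{Residual.} Let $\xi\perp\Omega$. By \eqref{Gb} and \eqref{R1}, the contributions of $\Ep\Phi$, $\cR\Omega$ and $(Y+\G_2+\cR)\Phi_3$ satisfy \eqref{res}. What remains is
\[
(\G_0+\V)\Phi_3+\G_1\Omega+\G_2\Omega+Y^*\Phi_3,\qquad Y^*=N^{-1/2}\sum_{r\neq0}u_r\tilde\rho_ra_r .
\]
Apart from a multiple of $\Omega$, this has components with two, three and four particles.

The four-particle component contributes at most
\[
N^{-1/2}\sum_r|u_r|\|A_r\xi^{(4)}\|\|a_r\Phi_3\|\ls N^{-1}\lr\K_\xi^{1/2},
\]
by \eqref{A}.

By \eqref{three}, the three-particle component is $[V\psi]$ up to a vector of norm $O(N^{-1/2})$. Minkowski's inequality, \eqref{y2} and \eqref{Sigma} give $\|P^{-1}V\psi\|^2\ls N^{-2}\ell^{-1}\sum\Sigma_k^2\ls1$. Hence $|\lr{\xi,[V\psi]}|\ls N^{-1/2}\lr\K_\xi^{1/2}$.

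By \eqref{rhot}, the two-particle component is $\sum_kz_ka_k^*a_{-k}^*\Omega$ with
\[
z_k=\frac1N\sum_pu_p\,m(k,q)\,\phi(p,q,k)-d_k\alpha_k .
\]
On $\Gamma_+$ we have $u_pm(k,q)=w_pc_k+O(|p|^{-2}+|q|^{-2})$. In the main term insert $\phi=F_\eta+\psi$. By \eqref{dk}, the part with $F_\eta$ cancels $d_k\alpha_k$ exactly. Thus $N|z_k|\ls\Sigma_k+(\sum_p\phi^2)^{1/2}$, and $\sum z_k^2\ls N^{-2}\ell^{-1}\le N^{-1}$. This proves \eqref{res}.\qed

\subsection{Proof of Theorem \ref{thm:state}}\label{sec:state}

In the notation of Section \ref{sec:proof}, $\T^*\chi=z\Omega+z\Phi_3+\xi+\T^*\chi_2$. The upper bound on $E$ and \eqref{lower} give $\lr\K_\xi\ls N^{-1}$. Choose the phase so that $z\ge0$. Then \eqref{chi2}, Lemma \ref{lem:T} and $\|\chi\|=1$ imply
\begin{equation}\label{close}
\|(\cN+1)^{1/2}(\T^*\chi-\Omega)\|\ls N^{-1/2},\qquad\lr\K_{\T^*\chi}\ls1 .
\end{equation}
In particular, $\lr\cN_\chi=\sum s_p^2+O(N^{-1/2})$. The ground state is unique, so $\gamma_N^{(1)}$ is diagonal in momentum. The trace norm in \eqref{state} therefore equals $2\lr\cN_\chi/N$. This proves \eqref{state}.

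Put $\mathbb W=\G-\G_0$ and $\|\xi\|_k^2=\lr{(\K+1)(\cN+1)^k}_\xi$. For every $k\ge0$ we claim that
\begin{equation}\label{Wb}
|\lr{\xi,\mathbb W\zeta}|\ls\lambda^{1/2}\|\xi\|_{-k}\|\zeta\|_{k+2}.
\end{equation}
Indeed, $\bS\le\lambda(\K+1)(\cN+1)$. By Section \ref{sec:G} and Lemma \ref{lem:basic}, the form $\mathbb W-\T^*(\cR_e+\cR_o)\T$ is therefore bounded in modulus by $C\lambda^{1/2}(\K+1)(\cN+1)$. It changes $\cN$ by at most four, so powers of $\cN+1$ can be moved from $\xi$ to $\zeta$. For $\cR_e+\cR_o$, move the powers in \eqref{Reo} first, and then apply Lemma \ref{lem:T}.

Let $\mathbb O$ be the inverse of $\G_0$ on $\Omega^\perp$, extended by $\mathbb O\Omega=0$. Set $\Phi^{(0)}=\Omega$ and
\begin{equation}\label{RS}
E^{(j)}=\lr{\Omega,\mathbb W\Phi^{(j-1)}},\qquad\Phi^{(j)}=\mathbb O\Big(\sum_{i=1}^{j-1}E^{(i)}\Phi^{(j-i)}-\mathbb W\Phi^{(j-1)}\Big).
\end{equation}
The operator $\G_0\ge\frac12\K$ commutes with $\K$ and $\cN$. So \eqref{Wb} and induction give $|E^{(j)}|+\|\Phi^{(j)}\|_k\ls\lambda^{j/2}$ for all $j$ and $k$. With $\Theta=\sum_{j\le m}\Phi^{(j)}$,
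\[
\Big(\G-\sum_{i=1}^mE^{(i)}\Big)\Theta=\mathbb W\Phi^{(m)}-\sum_{i,j\le m,\ i+j>m}E^{(i)}\Phi^{(j)} .
\]
Pair this with $\T^*\chi$, which is an eigenvector of $\G$ with eigenvalue $E-\cC$. By \eqref{close} and \eqref{Wb},
\[
\Big(E-\cC-\sum_{i=1}^mE^{(i)}\Big)\lr{\T^*\chi,\Theta}=O(\lambda^{(m+1)/2}),\qquad\lr{\T^*\chi,\Theta}=1+O(\lambda^{1/2}).
\]
This proves \eqref{allorders} when $\lambda$ is below a threshold depending on $m$. Above that threshold \eqref{allorders} is trivial, because $|E-\cC|\ls\lambda$.\qed

\section{Explicit calculation of the logarithmic correction}\label{sec:log}

We prove \eqref{Wu}. Write $(F_g,\psi)=\sum_{k\ne0}s_kJ_k$ with $J_k=\sum_p(g_p+g_q)\psi$. By \eqref{Sigma}, the momenta $|k|>\ell^{-1}$ contribute $O(\ell^{-1}\sum_{|k|>1/\ell}|k|^{-4})=O(1)$. From now on $|k|\le\ell^{-1}$.

\paragraph{Freezing the coefficients.} The square bracket in \eqref{psi} equals
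\[
\frac{g_p+g_q}2\,I+\frac{g_p-g_q}2\Big(\frac1{2p^2}-\frac1{2q^2}\Big),\qquad
I=\frac1{2p^2}+\frac1{2q^2}-\frac2{P^2}=\frac{(p^2-q^2)^2+k^2(p^2+q^2)}{2p^2q^2P^2}.
\]
By $|g_p-g_q|\ls\ell|k|$, \eqref{diff} and \eqref{y2}, the second term contributes $O(\ell L_k)$ to $J_k$. In the other terms, replace every $g_r$ by $g_0$ and every $s_r$ by $-g_0/(2r^2)$. The summand of $J_k$ becomes $2g_0^3\,j(p,k)$, where
\[
j(p,k)=\frac1{P^2}\Big(\frac1{p^2}+\frac1{q^2}\Big)-\frac I{2k^2}.
\]
Since $I\ls k^2/(p^2q^2)$, \eqref{y1} and \eqref{y3} bound the error of this replacement by
\[
C\sum_{p\ne0,-k}\frac{\min\{1,\ell^2P^2\}+|p|^{-2}+|q|^{-2}+|k|^{-2}}{p^2q^2}\ls\ell+|k|^{-2}.
\]

\paragraph{The sum over $p$.} With $y=p+k/2$ we have $p^2-q^2=-2y\cdot k$ and $P^2=2y^2+\frac32k^2$. Hence $p^2q^2j$ is bounded, and its gradient in $p$ is $O(1/P)$. So $|\nabla_pj|\ls|p|^{-2}|q|^{-2}(|p|^{-1}+|q|^{-1})$. The lattice cells near the two singularities contribute $O(|k|^{-2})$ to both the sum and the integral. Therefore
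\[
\sum_{p\ne0,-k}j(p,k)=\int j(p,k)\frac{dp}{(2\pi)^3}+O(|k|^{-2}\ln|k|).
\]
As functions of $y$, the inverse Fourier transforms of $\frac1{2p^2}+\frac1{2q^2}$ and $\frac2{P^2}$ are
\[
\frac{\cos(k\cdot x/2)}{4\pi|x|}\qquad\text{and}\qquad\frac{e^{-\sqrt3|k||x|/2}}{4\pi|x|}.
\]
Letting $x\to0$ in their difference gives $\int I\,dp/(2\pi)^3=\sqrt3|k|/(8\pi)$. Integrating their product gives
\[
\int\frac1{P^2}\Big(\frac1{p^2}+\frac1{q^2}\Big)\frac{dp}{(2\pi)^3}=\frac1{2\pi|k|}\int_0^\infty\frac{\sin t}te^{-\sqrt3t}\,dt=\frac1{12|k|}.
\]
Consequently
\[
J_k=\frac{g_0^3}{8\pi|k|}\Big(\frac{4\pi}3-\sqrt3\Big)+O\big(\ell L_k+|k|^{-2}\ln|k|\big).
\]

\paragraph{The sum over $k$.} We have $s_k=-g_0/(2k^2)+O(|k|^{-4}+\ell^2)$. Summed over $0<|k|\le\ell^{-1}$, all error terms are $O(1)$, and $\sum|k|^{-3}=(2\pi^2)^{-1}\ln(1/\ell)+O(1)$. Thus
\[
(F_g,\psi)=-\frac{g_0^4}{32\pi^3}\Big(\frac{4\pi}3-\sqrt3\Big)\ln(1/\ell)+O(1).
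\]
With $g_0=8\pi\fa$, this is \eqref{Wu}.\qed

\section{Proof of Theorem \ref{thm:collapse}}\label{sec:collapse}

\paragraph{Part (a).} The form in \eqref{stable} is continuous on $L^1$. So it is negative at some $\varrho=\varphi^2$ with real $\varphi\in C_c^\infty(\R^3)$ and $\|\varphi\|_2=1$. The product state built from $\ell^{-3/2}\varphi(\cdot/\ell)$ has energy at most $CN\ell^{-2}-c(N-1)\ell^{-3}$.

\paragraph{Part (b).} The scattering length is negative in this case, so binding for some particle number is known from \cite{Sei}. To bind $N$ particles we adapt Dyson's pairing state for charged bosons \cite{Dyson,Sol}.

Choose real $f,\zeta\in C_c^\infty(\R^3)$ such that $f$ is even, $\int vf=1$, $\|\zeta\|_2=1$, and $\zeta$ is supported in the unit ball. For $0<t<1<L$ put
\[
\varphi(x)=(N/2)^{1/2}L^{-3/2}\zeta(x/L),\qquad\alpha(x,y)=-t\,\zeta(x/L)f(x-y)\zeta(y/L).
\]
Let $\gamma=\alpha^2$ be the square of the operator with kernel $\alpha$. Since $\alpha^2\le\gamma(1+\gamma)$, there is a mixed quasi-free state on the Fock space over $L^2(\R^3)$ with one-point function $\varphi$, truncated density matrix $\gamma$ and pairing function $\alpha$. It is a product of one-mode Gaussian states in a real eigenbasis of $\alpha$.

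All particles in this state lie in $|x|\le L$, and the kinetic energy is $O(NL^{-2}+L^3)$. With $\varrho(x)=\varphi(x)^2+\gamma(x,x)$, the expectation of $\sum_{i\ne j}v(x_i-x_j)$ is
\[
\iint v(x-y)\Big(\varrho(x)\varrho(y)+2\varphi(x)\varphi(y)\big(\gamma(x,y)+\alpha(x,y)\big)+\gamma(x,y)^2+\alpha(x,y)^2\Big)dx\,dy .
\]
The term linear in $\alpha$ is $-tN(\|\zeta\|_4^4+O(L^{-1}))$. Since $|\hat v(p)|\ls p^2$, the term quartic in $\varphi$ is $O(\|\nabla\varphi^2\|_2^2)=O(N^2L^{-5})$. Since $|\gamma(x,y)|\ls t^2$, all other terms are $O(t^2N+L^3)$.

Fix $t$ small, and then take $L=AN^{1/5}$ with $A$ large. For large $N$ the interaction is at most $-cN$ and the kinetic energy is $O(N^{3/5})$. Now shrink lengths by the factor $\ell$. If $\ell N^{3/5}$ is small, the state fits into $\Lambda$ and the expectation of $K+W/(2N)$ is at most
\[
C\ell^{-2}N^{3/5}-c\ell^{-3}\le-c'\ell^{-3}.
\]

It remains to fix the particle number. Let $\mathcal E_n$ be the ground state energy of $K+W/(2N)$ with $n$ particles, and let $\pi_n$ be the probability of $n$ particles in our state. Then $\sum\pi_n\mathcal E_n\le-c'\ell^{-3}$. Since $w_0=0$, adding a particle in the constant state costs no energy. The bosonic and the unrestricted ground state energies coincide, so $\mathcal E_{n+1}\le\mathcal E_n\le0$. Also $\mathcal E_n\ge-Cn/(N\ell^3)$ by \eqref{class}.

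The operator $\alpha$ has norm $O(1)$. So the particle number has mean $N/2+O(N^{3/5})$ and variance
\[
\lr{\varphi,(1+2\gamma+2\alpha)\varphi}+\mathrm{Tr}(\gamma+\gamma^2+\alpha^2)=O(N).
\]
Hence $\sum_{n>N}n\pi_n\ls1$. It follows that $E_N-C/(N\ell^3)\le\sum\pi_n\mathcal E_n\le-c'\ell^{-3}$, which proves (b).\qed

\end{document}
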